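# Sharp limits on the Rhines spectrum of zonal jets in two-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zonal spectrum $C\beta^2k^{-5}$ of $\beta$-plane turbulence is studied analytically for jets that obey the Rayleigh–Kuo condition, as did the jets in the simulations where this spectrum was discovered. We prove that the constant $C$, so far known only from fits, cannot be arbitrary. For a periodic array of jets, the spectrum is possible if and only if $C\le 1/(2\ln 2)\approx0.721$. If the spectrum starts at an arbitrary wavenumber of a box of any size, then $C<1.06$. Continuous spectra obey the same bound and exist for every $C\le0.51$. A single octave of the law behind the energy front already forces $C\le1/\ln2$, which is sharp. The exponent 5 is shown to be the threshold at which stable jets must become intermittent. Finally, a sharp inequality between zonal energy and enstrophy shows that $k\sim t^{-1/4}$ is the slowest possible evolution of stable jets that gain energy at a constant rate. No closure is used, but the Rayleigh–Kuo condition is assumed rather than derived from the dynamics.

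## 1. Introduction

When the Coriolis parameter varies with latitude, the inverse cascade of two-dimensional turbulence feeds alternating zonal jets. The standard model of this process is the barotropic vorticity equation,

$$\partial_t\zeta+J(\psi,\zeta)+\beta\,\partial_x\psi=\nu\nabla^2\zeta+\xi,\qquad \zeta=\nabla^2\psi. \tag{1}$$

Here $\psi$ is the stream function, $J$ the Jacobian, $\beta>0$ the planetary vorticity gradient and $\nu$ the viscosity. The small-scale random force $\xi$ supplies energy at the rate $\epsilon$. We write $U(y)$ for the zonally averaged eastward velocity and $E_Z(k)$ for its energy spectrum.

Chekhlov, Orszag, Sukoriansky, Galperin and Staroselsky [1] found in simulations of (1) that the zonal modes follow the scaling proposed by Rhines [2],

$$E_Z(k)=C\beta^2k^{-5}. \tag{2}$$

They inferred that the energy front $k_R$, the lowest excited wavenumber, decreases as $t^{-1/4}$. Like Vallis and Maltrud [3], they also found that the eastward jets become sharp, and that the profile always satisfies the Rayleigh–Kuo condition

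$$U_{yy}\le\beta. \tag{3}$$

We shall call such profiles *stable*.

The law (2) has since been reported on the sphere, on the giant planets and in the laboratory [4–7]. Its theory, however, remains dimensional, with $C$ left undetermined [8]. Recent rigorous work on $\beta$-plane turbulence gives exact two-point balances and conditional flux laws, and lists (2) as a conjecture [9]. We know of no earlier bound on $C$, and of no proof that (2) and (3) can hold together over an unlimited range of scales. The latter is not obvious, since (2) makes the mean square of $U_{yy}$ diverge.

Here we settle the compatibility question and bound $C$, sharply in two situations. In section 2, the main result is stated and the upper bounds are proved. In section 3, stable flows with exactly the spectrum (2) are constructed. In section 4, we show what distinguishes the exponent 5, and we obtain sharp bounds on the evolution and a lower bound on the asymmetry of the jets. Section 5 collects the conclusions and the questions left open.

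## 2. Bounds on the Rhines Constant

Simulations on a rotating sphere, with the ratio of rotation rate to radius in place of $\beta$, give a constant of about $0.5$ [5]. Huang, Galperin and Sukoriansky [4] suggested that the steep zonal spectrum is a saturated state made possible by the stabilizing effect of $\beta$ in (3); see also [7]. Their qualitative argument is the closest antecedent of the present work.

Condition (3) is one-sided, however. It also admits the potential vorticity staircase [10, 11], whose spectral peaks decay as $k^{-4}$. Danilov and Gurarie [12] found sawtooth vorticity profiles of this type in simulations and questioned whether any scaling law holds. It is therefore necessary to find out exactly what (3) implies.

Let $U$ have zero mean and period $2\pi/k_0$, and put $\theta=k_0y$. The normalized potential vorticity gradient is

$$m=1-\frac{U_{yy}}{\beta}=1+\sum_{n\ne0}c_ne^{in\theta}. \tag{4}$$

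Stability means $m\ge0$, which implies $|c_n|\le1$. We allow $m$ to be a measure; the regular staircase has $c_n=1$ for all $n$. The harmonics $\pm n$ together carry the energy $\beta^2|c_n|^2(nk_0)^{-4}$.

A *stable ensemble* is any probability distribution on stable profiles with finite mean energy. It may be one snapshot, the time series of one run, or a set of independent runs. Angle brackets denote the ensemble mean and an overbar the mean over $y$. In a box $k_0$ is fixed, but we also allow it to be random so as to include continuous spectra. It is convenient to work with $S(k)=\beta^{-2}k^4E_Z(k)$, defined by

$$\int_0^\infty g(k)S(k)\,dk=\Big\langle\sum_{n\ge1}g(nk_0)\,|c_n|^2\Big\rangle\quad\text{for all } g\ge0. \tag{5}$$

The law (2), with a front at $k_R$, can be posed in three ways.

- **Case 1.** The wavenumber $k_0=k_R$ is fixed, and $\langle|c_n|^2\rangle=C/n$ for all $n\ge1$. This describes a periodic array of jets, or a cascade that has reached the size of the box.
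- **Case 2.** The wavenumber $k_0$ is fixed and $k_R=Nk_0$. Then $\langle|c_n|^2\rangle$ equals $C/n$ for $n\ge N$ and vanishes for $1\le n<N$.
- **Case 3.** The spectrum is continuous, with $S=C/k$ for $k\ge k_R$ and $S=0$ below $k_R$.

In each case the energy per unit wavenumber is given by (2). Below, $\mathrm{Ci}$ is the cosine integral, with $\mathrm{Ci}(\pi/2)=0.47200\ldots$

**Result 1.** *In Case 1, a stable ensemble exists if and only if*

$$C\le\frac1{2\ln2}=0.7213\ldots \tag{6}$$

*In Case 2, for every $N$, and in Case 3, a stable ensemble must satisfy*

$$C\le\frac1{2\,\mathrm{Ci}(\pi/2)}=1.0593\ldots \tag{7}$$

*In Case 3, a stable ensemble exists for every $C\le0.51$.*

The existence statements are proved in section 3. The upper bounds rest on the fact that a nonnegative field has a nonnegative two-point function. This condition is familiar from the realizability theory of point configurations [13].

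Let $G\ge0$ be an even kernel of unit mass with Fourier transform $\hat G$. We use the Poisson kernel, $\hat G=e^{-r|k|}$, and the Fejér kernel, $\hat G=(1-|k|/K)_+$. For every separation $\ell$ we have $\overline{m(y+\ell)\,(G*m)(y)}\ge0$. Inserting (4) and averaging gives

$$1+2\int_0^\infty\hat G(k)\cos(k\ell)\,S(k)\,dk\ge0. \tag{8}$$

Consider Case 2, of which Case 1 is the instance $N=1$. Take the Poisson kernel, set $k_0\ell=\vartheta=\pi/(2N-1)$, and let $r\to0$. By Abel's theorem,

$$2CD_N\le1,\qquad D_N=-\sum_{n\ge N}\frac{\cos n\vartheta}{n}. \tag{9}$$

Since $D_1=\ln2$, this proves that (6) is necessary.

For general $N$, write $1/n=\int_0^\infty e^{-ns}ds$ and sum the geometric series. As $e^{i(N-1/2)\vartheta}=i$,

$$D_N=-\mathrm{Re}\int_0^\infty\frac{i\,e^{-(N-1/2)s}\,ds}{2\sinh\frac{s-i\vartheta}2}
=\int_0^\infty e^{-(N-1/2)s}\,\frac{\cosh\frac s2\,\sin\frac\vartheta2}{2\left(\sinh^2\frac s2+\sin^2\frac\vartheta2\right)}\,ds .$$

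The last fraction is the derivative of $\arctan(\sinh\frac s2/\sin\frac\vartheta2)$. Integrate by parts, put $t=(N-\frac12)s$, and use $\sinh x\ge x\ge\sin x$:

$$D_N=\int_0^\infty e^{-t}\arctan\frac{\sinh(t\vartheta/\pi)}{\sin(\vartheta/2)}\,dt
\ \ge\int_0^\infty e^{-t}\arctan\frac{2t}\pi\,dt=\int_0^\infty\frac{e^{-\pi u/2}}{1+u^2}\,du. \tag{10}$$

The last integral is a standard representation of $\mathrm{Ci}(\pi/2)$. This proves (7) in Case 2.

Case 3 can be treated together with the imperfections of real spectra. Use units with $k_R=1$. Assume only that $S=C/k$ for $1\le k\le R$, with $S$ arbitrary elsewhere, and put

$$\lambda=\int_0^1S(k)\cos\frac{\pi k}2\,dk.$$

In (8) take the Fejér kernel with $K=R$, and $\ell=\pi/2$. Wavenumbers above $R$ drop out, and those below 1 contribute at most $\lambda$ to the integral. With $x=\pi R/2$, the rest is $C$ times

$$\int_1^R\Big(\frac1k-\frac1R\Big)\cos\frac{\pi k}2\,dk=-\mathrm{Ci}\Big(\frac\pi2\Big)+\frac1x-\int_x^\infty\frac{\sin t}{t^2}\,dt .$$

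One integration by parts bounds the last integral by $2/x^2$ in modulus. Hence

$$2C\Big[\mathrm{Ci}\Big(\frac\pi2\Big)-\frac2{\pi R}-\frac8{\pi^2R^2}\Big]\le1+2\lambda. \tag{11}$$

Setting $\lambda=0$ and letting $R\to\infty$ proves (7) in Case 3.

A sharp front is not essential. Suppose only that $E_Z(k)\le E_Z(k_R)$ for $k<k_R$, which covers a spectrum flattened by large-scale drag. Then $S\le Ck^4$ there, so

$$\lambda\le C\,(2/\pi)^5\left(\pi^4/16-3\pi^2+24\right)<0.0502\,C.$$

For an unlimited $k^{-5}$ range, (11) now gives $C<1.19$.

Simulated ranges are short, and for them a different inequality is more useful.

**Result 2.** *If a stable ensemble has no energy below $k_R$, then for every $a>0$*

$$\int_{[a,\,a+k_R)}S(k)\,dk\le1. \tag{12}$$

*If in addition (2) holds for $k_R\le k<2k_R$, then $C\le1/\ln2=1.4427\ldots$, whatever the spectrum is at higher wavenumbers. This value is attained by an ensemble that obeys (2) for $k_R\le k<3k_R$.*

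The proof is a positivity argument of Carathéodory–Toeplitz type; related rigidity of positive measures with a spectral gap is studied in [14]. For one profile, let $h=\sum c_ne^{in\theta}$ and $A=\sum|c_n|^2$, both sums taken over $a\le nk_0<a+k_R$. The function $|h|^2$ contains only wavenumbers of modulus less than $k_R$, where $m-1$ has no components. Therefore $\overline{m|h|^2}=\overline{|h|^2}=A$. Also $\overline{mh}=\overline{mh^*}=A$. It follows that

$$0\le\overline{m\,|1-h|^2}=1-2A+A=1-A,$$

and averaging gives (12).

For $a=k_R$, the left side of (12) is $C\ln2$ for a continuous spectrum. In a box it is $C\sum_{n=N}^{2N-1}1/n\ge C\ln2$. This proves the bound on $C$.

To attain it, take regular staircases with $\ln k_0$ uniformly distributed over $k_R\le k_0<2k_R$. By (5), $kS(k)\ln2$ is then the number of integers $n$ with $k/(2k_R)<n\le k/k_R$. This number is 1 for $k_R\le k<3k_R$, which completes the proof.

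These bounds also constrain flows that are not stable. If $\beta_*$ is the supremum of $U_{yy}$ over an ensemble, they apply with $\beta_*$ in place of $\beta$. Thus any ensemble with the spectrum of Case 2 or 3 has $\beta_*\ge\beta\sqrt{C/1.06}$. A constant above $1.06$ requires the potential vorticity gradient to reverse somewhere.

## 3. Construction of Stable Flows with an Exact Rhines Spectrum

The building block is a staircase with sloping risers. For $0<w\le\pi$, let $m=2\pi/w$ on an arc of length $w$ in $\theta$, and $m=0$ on the rest of the period. Then

$$|c_n|^2=b_n(w)=\frac{2(1-\cos nw)}{n^2w^2}.$$

We mix such profiles over $w$, a device borrowed from Pólya's construction of characteristic functions [15].

**Result 3.** *Let $a_n=\int_0^\infty\mu(dt)/(n^2+t^2)$, where $\mu$ is a nonnegative measure on $(0,\infty)$ and $a_1<\infty$. A stable ensemble of fixed period with $\langle|c_n|^2\rangle=a_n$ for all $n\ge1$ exists if and only if*

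$$2\sum_{n\ge1}(-1)^{n+1}a_n\le1. \tag{13}$$

The $a_n$ decrease to zero, so the series converges. Necessity follows from (8) with the Poisson kernel, $k_0\ell=\pi$ and $r\to0$.

For sufficiency, define

$$p_t(w)=\frac{t\,w^2\cosh t(\pi-w)}{2\sinh\pi t}\ge0.$$

Since $\int_0^\pi\cos nw\,\cosh t(\pi-w)\,dw=t\sinh(\pi t)/(n^2+t^2)$ for every integer $n\ge0$, we have

$$\int_0^\pi b_n(w)\,p_t(w)\,dw=\frac1{n^2+t^2}. \tag{14}$$

Direct integration and the partial fraction expansion of $1/\sinh\pi t$ give

$$\int_0^\pi p_t(w)\,dw=\frac1{t^2}-\frac\pi{t\sinh\pi t}=2\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2+t^2}. \tag{15}$$

Put $p=\int p_t\,\mu(dt)$. By (14), $\int b_np\,dw=a_n$. By (15), the mass of $p$ is the left side of (13); the sum and the integral may be exchanged because consecutive terms form positive pairs. If this mass is at most 1, draw $w$ with density $p$ and assign the remaining probability to the state of rest. This proves Result 3.

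For $0<\sigma<2$, the sequence $n^{-\sigma}$ has the required form, with $\mu(dt)=\frac2\pi\sin\frac{\pi\sigma}2\;t^{1-\sigma}dt$. Result 3 therefore gives the largest possible amplitude for a periodic array of jets with any spectral slope between $-4$ and $-6$. For $a_n=C/n$, condition (13) reads $2C\ln2\le1$. This completes Case 1.

A single profile comes close to the optimum. By Result 3 with $\sigma=\frac12$, the sequence $a_n=\sqrt{C/n}$ is realized when $2\sqrt C\sum(-1)^{n+1}n^{-1/2}\le1$, and the sum equals $0.60489\ldots$ The two-point function of that ensemble is nonnegative and has Fourier coefficients $a_n$, so it can itself serve as $m$. Consequently

$$U(y)=\frac{2\sqrt C\,\beta}{k_R^2}\sum_{n\ge1}\frac{\cos nk_Ry}{n^{5/2}} \tag{16}$$

is stable for $C\le0.683$ and has exactly the spectrum (2). Its curvature is singular at the eastward peaks and smooth at the westward ones.

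It remains to treat Case 3, again with $k_R=1$. Suppose that a family of shapes with mean intensities $a_n$ is used with probability $f(k_0)\,dk_0/k_0$. By (5), it contributes

$$\sum_{n\ge1}a_nf(k/n) \tag{17}$$

to $kS(k)$. We combine two families so that the total is $C$ for every $k\ge1$.

The first family has $a_n=\alpha/(n+1)$, with $\alpha^{-1}=2(1-\ln2)$. It exists by Result 3, with $\mu(dt)=\frac{2\alpha}\pi\,t^2dt/(1+t^2)$ and equality in (13). Take $f=C/(\alpha\ln2)$ on $[1,2)$ and $f=0$ elsewhere. This uses the probability $2(1-\ln2)C$. For $k\ge1$ it contributes $C-C\,d(k)/\ln2$, where

$$d(k)=\ln2-\sum_{k/2<n\le k}\frac1{n+1}.$$

To estimate this deficit, let

$$e_j=\ln2-\sum_{i=j+1}^{2j}\frac1i=\int_0^1\frac{t^{2j}\,dt}{1+t},\qquad\frac1{4j+2}\le e_j\le\frac1{4j}.$$

Then $d=e_j$ on $[2j-1,2j)$, and $d=e_{j+1}+1/(2j+2)$ on $[2j,2j+1)$. On both intervals,

$$\frac1{2(k+2)}\le d(k)\le\frac3{2(k+1)},\qquad\text{so that}\quad d(k/2)\le6\,d(k)\quad\text{for }k\ge2. \tag{18}$$

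We also need the integral of $d$. The $n$th term of the sum is present for $n\le k<2n$. For an integer $M\to\infty$, therefore,

$$\int_1^{2M}(\ln2-d)\frac{dk}k=\sum_{n\le M}\frac{\ln2}{n+1}+\sum_{M<n\le2M}\frac{\ln(2M/n)}{n+1}
=(\ln M+\gamma-1)\ln2+\tfrac12\ln^22+o(1),$$

where $\gamma$ is Euler's constant. Hence

$$\int_1^\infty d(k)\frac{dk}k=\left(1-\gamma+\tfrac12\ln2\right)\ln2. \tag{19}$$

The second family fills the deficit. It consists of the single shape $m=\frac87\big(\cos\theta+\sqrt{3/8}\big)^2$, which has unit mean, $a_1=24/49$, $a_2=a_1/6$ and no higher harmonics. Define

$$g(k)=0\quad(k<1),\qquad g(k)=d(k)-\tfrac16\,g(k/2)\quad(k\ge1).$$

By (18) and induction over octaves, $0\le g\le d$. Take $f=Cg/(a_1\ln2)$. The contribution (17) is then exactly $C\,d(k)/\ln2$, as required.

Integrating the recursion gives $\int g\,dk/k=\frac67\int d\,dk/k$. By (19), the two families together use the probability

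$$C\left[2(1-\ln2)+\tfrac74\left(1-\gamma+\tfrac12\ln2\right)\right]=1.96008\ldots\times C. \tag{20}$$

This is less than 1 for $C\le0.51$, and the remainder is assigned to the state of rest. The proof of Result 1 is complete.

Every zonal profile is a steady solution of (1) with $\nu=0$ and $\xi=0$. These ensembles are therefore stationary statistical solutions of the inviscid equation with an exact Rhines spectrum.

## 4. Intermittency and Evolution Laws of Stable Jets

Section 3 shows that stability alone does not select the slope $-5$. That slope is singled out when intermittency is taken into account.

Let $P_r$ be the Poisson kernel, and let $X_r=(P_r-P_{2r})*m$. This is $-U_{yy}/\beta$ filtered to wavenumbers of order $1/r$. Its variance and flatness are

$$V_r=\big\langle\overline{X_r^2}\big\rangle=2\int_0^\infty\left(e^{-rk}-e^{-2rk}\right)^2S\,dk,\qquad F_r=\big\langle\overline{X_r^4}\big\rangle\big/V_r^2. \tag{21}$$

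**Result 4.** *(a) In a stable ensemble, the octave $[K,2K]$ with $K=1/(2r)$ holds at most the energy $40F_r\beta^2K^{-4}$.*

*(b) If a stable ensemble has $E_Z\ge C\beta^2k^{-5}$ for all large $k$, with $C>0$, then $F_r\to\infty$ as $r\to0$.*

*(c) For each $0<\delta<1$, there is a stable ensemble with $E_Z\propto k^{-5-2\delta}$ for $k\ge k_R$ whose flatness is bounded for $r\le1/k_R$.*

For (a), note that $X_r$ is the difference of two nonnegative functions of unit mean. The mean of $|X_r|$ is thus at most 2. Hölder's inequality gives $V_r\le2^{2/3}(F_rV_r^2)^{1/3}$, that is, $V_r\le4F_r$. On the octave in question, the squared factor in (21) exceeds $0.05$. Hence $\int_K^{2K}S\,dk\le40F_r$, and (a) follows.

For (b), we use Fatou's theorem [16]: the Poisson integral of a finite measure on the circle has a finite radial limit almost everywhere. Thus $X_r\to0$ for almost every $y$ in every profile. It follows that $X_r\to0$ in probability when the profile and $y$ are both drawn at random. For any $\rho>0$, the Cauchy–Schwarz inequality gives

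$$V_r\le\rho^2+V_r\sqrt{F_r\,\mathrm{Prob}(|X_r|>\rho)}.$$

If $F_r$ stayed bounded along some sequence $r\to0$, then $V_r$ would tend to zero along it. This is impossible, because (21) gives

$$\liminf_{r\to0}V_r\ge2C\int_0^\infty\left(e^{-u}-e^{-2u}\right)^2\frac{du}u=2C\ln\frac98>0 .$$

For (c), set $k_R=1$ and take $\ln k_0$ uniform on $[0,\ln2)$. With $\kappa_j=2^jk_0$ and independent uniform phases $\varphi_j$, let

$$m=1+(1-2^{-\delta})\sum_{j\ge0}\kappa_j^{-\delta}\cos(\kappa_jy+\varphi_j).$$

The amplitudes sum to at most 1, so $m\ge0$. By (5), $S\propto k^{-1-2\delta}$ for $k\ge1$.

For given $k_0$, $X_r$ is a sum of independent cosines with random phases. Its fourth moment is therefore at most three times its squared variance. That variance is a fixed multiple of

$$r^{2\delta}\sum_j u_j^{-2\delta}\left(e^{-u_j}-e^{-2u_j}\right)^2,\qquad u_j=r\kappa_j.$$

The sum is bounded above because $\delta<1$. For $r\le1$ it is bounded away from zero, because some $u_j$ lies in $[1,2)$. Both bounds are uniform in $k_0$ and $r$, so $F_r$ is bounded. This proves Result 4.

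Part (a) is a rigorous form of the stability argument of [4]: where the flatness is bounded, Rhines scaling is an upper bound. Parts (b) and (c) show that the exponent 5 is the exact threshold. In particular, an unlimited $k^{-5}$ range of stable jets cannot be statistically self-similar.

We turn to the evolution. Let $\mathcal E=\frac12\langle\overline{U^2}\rangle$ and $\Omega=\frac12\langle\overline{U_y^2}\rangle$ be the zonal energy and enstrophy.

**Result 5.** *Every stable ensemble satisfies*

$$\Omega^2\le\tfrac52\,\beta^2\mathcal E. \tag{22}$$

*If it has no energy below $k_R$, it also satisfies*

$$\mathcal E\le\frac{\pi^4}{90}\,\frac{\beta^2}{k_R^4}. \tag{23}$$

*The regular staircase gives equality in both.*

Inequality (23) follows by applying (12) to the bands starting at $jk_R$, $j\ge1$, and summing $\beta^2(jk_R)^{-4}$. The staircase has $\mathcal E=\pi^4\beta^2/(90k_R^4)$ and $\Omega=\pi^2\beta^2/(6k_R^2)$, which gives both equalities.

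Inequality (22) belongs to the family of one-sided Kolmogorov inequalities going back to Hörmander [17]. Reduction to monotone pieces is a standard method for inequalities of Kolmogorov type; compare [18].

Fejér averaging preserves stability, and the energy and enstrophy converge under it. We may thus take $U$ to be a nonconstant trigonometric polynomial. Cut the period at the zeros of $U_y$. Reflecting $y$ if necessary, consider a piece on which $U$ increases from $U_0$ to $U_1$. On it,

$$\partial_y\left(U_y^2-2\beta U\right)=2U_y(U_{yy}-\beta)\le0,\qquad\text{so}\quad U_y\le\sqrt{2\beta(U-U_0)}.$$

For $q>0$ put $Q=5\beta^2/(4q)$, and consider the integral over this piece,

$$I=\int\left(U_y^2-qU^2-Q\right)dy=\int_{U_0}^{U_1}\Big(U_y-\frac{qU^2+Q}{U_y}\Big)dU.$$

The last integrand increases with $U_y$, so $U_y$ may be replaced by its upper bound. Substituting $U=U_0+\beta s^2/2$, with $0\le s\le L$, we obtain

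$$I\le\int_0^L\Big[\beta^2s^2-q\Big(U_0+\frac{\beta s^2}2\Big)^2-Q\Big]ds\le L\Big[\frac{\beta^2L^2}3-\frac{q\beta^2L^4}{45}-Q\Big]\le0.$$

The second step holds because the mean square of $U_0+\beta s^2/2$ is at least its variance, $\beta^2L^4/45$. The third holds because the bracket has its maximum, zero, at $L^2=15/(2q)$.

Summing over the pieces and averaging gives $\Omega\le q\mathcal E+5\beta^2/(8q)$. Minimizing over $q$ proves (22).

Suppose now that a solution of (1) keeps a stable zonal mean and stores a fixed fraction of the energy input in it, so that $\mathcal E\ge\chi\epsilon t$. The fraction of $\mathcal E$ above a wavenumber $K$ is at most $\Omega/(K^2\mathcal E)$. By (22), at least half of the zonal energy lies at

$$k\le\Big(\frac{10\,\beta^2}{\chi\,\epsilon t}\Big)^{1/4}. \tag{24}$$

If there is a sharp front, (23) bounds $k_R$ by the same expression with $\pi^4/90$ in place of 10. The $t^{-1/4}$ law was inferred in [1] from the spectrum (2). We see that it is the slowest evolution possible for any stable spectrum.

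The asymmetry of the jets also follows. Let the curvature be bounded, let (2) hold for $k_R\le k\le Rk_R$, and put $z=m-1=-U_{yy}/\beta$. Its variance satisfies

$$\Sigma^2=2\int_0^\infty S\,dk\ge2C\ln R.$$

Since $m\ge0$, two classical moment inequalities apply:

$$\Sigma^2=\langle\overline{mz}\rangle\le\sup z,\qquad 0\le\big\langle\overline{m(z-\Sigma^2)^2}\big\rangle=\big\langle\overline{z^3}\big\rangle+\Sigma^2-\Sigma^4 .$$

They give

$$\inf U_{yy}\le-2C\beta\ln R,\qquad\frac{\langle\overline{z^3}\rangle}{\Sigma^3}\ge\Sigma-\frac1\Sigma. \tag{25}$$

Statistical symmetry between eastward and westward jets is thus impossible once $2C\ln R>1$. If the upper end of the range stays fixed while $k_R\propto t^{-1/4}$, the negative peaks of $U_{yy}$ must deepen at least as $\frac12C\beta\ln t$, up to an additive constant. The growing peaks reported in [1] are a necessary consequence of (2) and (3).

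## 5. Conclusions

The $k^{-5}$ spectrum and the Rayleigh–Kuo condition were reported in [1] as two separate properties of forced $\beta$-plane turbulence. We have shown that they are compatible over an unlimited range of scales, but only at a limited amplitude. The largest Rhines constant is exactly $1/(2\ln2)$ for a periodic array of jets, and exactly $1/\ln2$ for a range of one octave behind the front. For an unlimited range it is below $1.06$ in every box, and for continuous spectra it lies between $0.51$ and $1.06$. The exponent 5 marks the onset of unavoidable intermittency, the $t^{-1/4}$ law is the slowest possible evolution, and a long Rhines range forces the eastward jets to sharpen.

These constants refer to the zonal mean on a plane, with the power law beginning at the spectral peak. Sector-averaged and spherical spectra are normalized differently, so values fitted to them can be compared with ours only in order of magnitude.

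We have not proved that solutions of (1) satisfy (3), or that they develop the spectrum (2). Both remain numerical findings. Stability gives no positive lower bound on $C$, so the value selected by a given forcing must come from the dynamics. The exact largest constant in Case 3, and in Case 2 with $N\ge2$, is also open.
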